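\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Rnn}{\mathbb R_{+}}
\newcommand{\bnd}{\partial}
\newcommand{\res}[1]{_{|#1}}
\newcommand{\pnorm}[1]{\|#1\|_p}
\newcommand{\onorm}[1]{\|#1\|_1}
\newcommand{\infnorm}[1]{\|#1\|_\infty}

\title{A Short Proof of the Min-Max Boundary\\
  Decomposition Bound for Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Distributing interdependent jobs over $k$ machines amounts to
  cutting a graph with vertex weights $w$ and edge costs $c$ into $k$
  parts of nearly the same weight, none of which has an expensive
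  boundary. Steurer (2006) proved that the weight of every part can be
  kept within $(1-1/k)\infnorm w$ of the average while its boundary
  costs $O_p(\sigma_p\cdot(k^{-1/p}\pnorm c+\Delta_c))$. Here
  $\sigma_p$ measures how cheaply induced subgraphs can be split in
  two, and $\Delta_c$ is the largest total cost of the edges at a
  vertex.

  We give a short, self-contained proof of this theorem, including its
  bound on the running time. The proof consists of one recursive
  bisection, one sweep through the resulting pieces, and a greedy
  placement of the $k$ heaviest vertices. It also shows that the
  weights of any two parts can be kept within $\infnorm w$ of each
  other, and that the hidden constant is $O(p/(p-1))$.
\end{abstract}

\section{Introduction}

We study how to divide a weighted graph into $k$ parts of almost the
same weight so that, for each single part, the edges leaving it have
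small total cost. In parallel computing the vertices are jobs, the
weights are processing times, and the cost of an edge is the
communication needed when its endpoints go to different machines. The
slowest machine determines the finishing time, so work and
communication have to be bounded machine by machine.

Steurer~\cite{Steurer} showed that the ability to cut every subgraph
cheaply into two parts is all that is needed. The weights can then be
balanced as well as greedy bin packing guarantees when it ignores the
edges, and the largest boundary still obeys a bound that is optimal in
general up to a constant factor. Our aim is to prove this theorem in
full by a much simpler argument.

\subsubsection*{Previous Work and Contributions}

The subject goes back to the planar separator theorem of Lipton and
Tarjan~\cite{LT}. Consider an $n$-vertex graph of bounded degree whose
subgraphs have separators of size $O(n_0^{1/p})$, where $n_0$ is the
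number of vertices of the subgraph. Simon and Teng~\cite{ST} obtained
roughly balanced $k$-way partitions of such graphs with average
boundary $O((n/k)^{1/p})$. Kiwi, Spielman and Teng~\cite{KST} obtained
this bound for the maximum boundary, with additional factors when the
balance is to be finer or the vertices carry weights. Steurer removed
these factors, allowed arbitrary edge costs, and gave matching lower
bounds.

We know of no proof of Steurer's theorem other than the original one
\cite[Sections 3--5, Appendices A.1--A.2]{Steurer}. It balances
several vertex measures one after another by moving sets between the
parts, and then runs this process again, with a measure that changes
along the way, to control the boundaries. Next it improves the balance
of the weights by a recursive ``shrink-and-conquer'' scheme, which
rests on a shrinking procedure and a bin-packing procedure. A second
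bin-packing procedure finishes the proof. Two changes allow us to
dispense with nearly all of this.

\paragraph*{A single load.}
At first we ask only for upper bounds on the weight, the boundary cost
and the splitting cost of $O(k)$ pieces. For upper bounds it is enough
to control the sum of the three quantities, suitably normalized. We
bisect with respect to this sum, and a one-step induction analyzes the
whole recursion (Section~\ref{sec:pieces}).

The summands are not new. Charging the boundary to the vertices is an
idea of~\cite{KST} that is also used in~\cite{Steurer}, and our
summand for the splitting cost is, up to scaling, Steurer's splitting
cost measure. The pieces resemble the $r$-divisions of
Frederickson~\cite{Fred}. Klein, Mozes and Sommer~\cite{KMS}, and
recently Suk and Zhou~\cite{SZ}, control several parameters of such
divisions by letting the levels of the recursion take turns among
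them.

\paragraph*{Strict balance without recursion.}
We assemble the pieces into $k$ parts in one sweep that cuts each
piece at most once, in the manner of McNaughton's wrap-around
rule~\cite{McN}. The sweep leaves an error of one vertex weight per
part. To absorb it, we hold back the $k$ heaviest vertices from the
start and insert them at the end by Graham's greedy rule~\cite{Graham}
(Section~\ref{sec:balance}). Steurer also ends with a greedy packing,
but of sets that first have to be cut out of the parts. Using the
largest items to offset the discrepancy of the others is a device from
fair division; see Manurangsi and Suksompong~\cite{MS}. The works
cited here are sources of ideas only, and the proof below relies on
none of their results.

\subsubsection*{Notation}

Graphs $G=(V,E)$ are finite, simple and undirected, and
$|G|:=|V|+|E|$. For a non-negative function $g$ on a finite set,
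$g(S)$ is the sum of its values on $S$, and $\onorm g$, $\pnorm g$,
$\infnorm g$ are the usual norms. For $U\subseteq V$, let $\delta(U)$
be the set of edges with exactly one endpoint in $U$, and let
$\delta(v):=\delta(\{v\})$. Given edge costs $c\colon E\to\Rnn$, the
\emph{boundary cost} of $U$ is $\bnd U:=c(\delta(U))$, always taken in
the whole graph $G$. For $U\subseteq X\subseteq V$ we write $\bnd_X U$
for the cost of the edges between $U$ and $X\setminus U$, and $c\res X$
for the restriction of $c$ to the edges of the induced subgraph
$G[X]$. Finally, $\Delta_c:=\max_{v}c(\delta(v))$. All constants
hidden by $O(\cdot)$ in our statements and proofs are absolute.

\section{The Decomposition Problem}

We recall the definitions of~\cite{Steurer} and state the theorem. A
\emph{$k$-coloring} of a vertex set is a partition of it into $k$
possibly empty \emph{classes} $U_1,\dots,U_k$.

\begin{definition}[Strict Balance]
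  Given weights $w\colon V\to\Rnn$, a $k$-coloring of $V$ is
  \emph{strictly balanced} if
  \[
    \bigl|w(U_i)-\onorm w/k\bigr|\le(1-1/k)\infnorm w
    \qquad\text{for }i=1,\dots,k.
  \]
  Its \emph{maximum boundary cost} is $\max_i\bnd U_i$.
\end{definition}

\begin{definition}[Decomposition Cost]
  The \emph{min-max boundary decomposition cost} $\bnd^k_\infty(G,c)$
  is the supremum, over all weights $w$, of the smallest maximum
  boundary cost of a strictly balanced $k$-coloring.
\end{definition}

\begin{definition}[Splitting Sets, Splittability]
  Let $X\subseteq V$, let $g\colon X\to\Rnn$, and let
  $0\le g^*\le g(X)$. A \emph{splitting set} for the weights $g$ and
  the value $g^*$ is a set $U\subseteq X$ with
  $|g(U)-g^*|\le\infnorm g/2$. Its \emph{cost} is $\bnd_XU$. The
  \emph{$p$-splittability} $\sigma_p=\sigma_p(G,c)$ is the least
  $s\ge0$ such that, for all $X$, $g$ and $g^*$, some splitting set
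  has cost at most $s\pnorm{c\res X}$.
\end{definition}

The following is Theorem~4 of~\cite{Steurer}, with the dependence on
$p$ made explicit and with the last sentence added.

\begin{theorem}\label{thm:main}
  Let $G$ be a graph with edge costs $c$, let $k$ be a positive
  integer, and let $p>1$ and $q:=p/(p-1)$. Then
  \[
    \bnd^k_\infty(G,c)
    =O\bigl(q\,\sigma_p\cdot(k^{-1/p}\pnorm c+\Delta_c)\bigr).
  \]
  Suppose further that, for all $X$, $g$ and $g^*$, a splitting set of
  cost at most $s\pnorm{c\res X}$ can be computed in time $t(|G[X]|)$,
  where $t$ is linear and $t(n)\ge n$. Then, for any weights $w$, a
  strictly balanced $k$-coloring with maximum boundary cost
  $O(q\,s\cdot(k^{-1/p}\pnorm c+\Delta_c))$ can be computed in time
  $O(t(|G|)\log k)$.

  In both statements, the coloring can be chosen so that the weights
  of any two classes differ by at most $\infnorm w$.
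\end{theorem}

Running times count operations on real numbers, including powers, at
unit cost.

\paragraph*{Further Notation.}
Fix $G$, $c$, $w$, $k$ and $p$. We prove both statements at once,
taking $s:=\sigma_p$ for the first and ignoring running times there.
To \emph{split} $X$ means to choose a splitting set of cost at most
$s\pnorm{c\res X}$, and we call this number the \emph{splitting cost}
of $X$. Put
\[
  \gamma:=k^{-1/p}\pnorm c+\Delta_c
  \qquad\text{and}\qquad
  B:=21\,q\,s\,\gamma .
\]
Our goal is a maximum boundary cost of $O(B)$. If some edge has
positive cost, then splitting its two endpoints with unit weights and
value $1$ must cut it, and so $s\ge1$. Otherwise $\Delta_c=0$. In
either case,
\begin{equation}\label{eq:delta}
  21\Delta_c\le B .
\end{equation}
The boundary cost of a union is at most the sum of the boundary costs.
Also, if $U\subseteq X$ and $Y$ is one of $U$ and $X\setminus U$, then
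\begin{equation}\label{eq:cut}
  \bnd Y=c\bigl(\delta(Y)\cap\delta(X)\bigr)+\bnd_XU .
\end{equation}

We assume $2\le k<|V|$ from now on. For $k=1$ there is nothing to do.
For $k\ge|V|$ we give every vertex its own class; this coloring is
strictly balanced by~\eqref{eq:strict} below, and its maximum boundary
cost is $\Delta_c$.

\section{Multi-balanced pieces}\label{sec:pieces}

In this section we cut the graph into $O(k)$ pieces that are light,
have a cheap boundary, and are cheap to split once more. We allow $k$
vertices to be left out, since the heaviest ones will be held back.

\begin{proposition}\label{prop:pieces}
  Let $W\subseteq V$ with $|V\setminus W|\le k$, and let $a:=w(W)/k$.
  Then $W$ can be partitioned into at most $26k$ \emph{pieces}, each
  of which
  \begin{enumerate}
  \item[(i)] is a single vertex or has weight at most $a/2$, and
  \item[(ii)] has boundary cost at most $7B$ and splitting cost at
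    most $B$.
  \end{enumerate}
  The pieces can be computed in time $O(t(|G|)\log k)$.
\end{proposition}

The vertices outside $W_0:=\{v\in W\mid w(v)\le a/14\}$ will not take
part in the bisection. On subsets of $W_0$ we combine the three
quantities of the proposition into one.

\begin{definition}[Load]
  For $X\subseteq W_0$ and $v\in X$, let
  \[
    \lambda_X(v):=\frac{14\,w(v)}{a}
    +\sum_{e\in\delta(v)}\frac{c_e^p}{\gamma^p}
    +\frac{c(\delta(v)\cap\delta(X))}{B},
  \]
  where $0/0$ is read as $0$. The \emph{load} of $X$ is
  $\Lambda(X):=\lambda_X(X)$.
\end{definition}

Each of the three summands is at most $1$. For the second, note that
$\sum_{e\in\delta(v)}c_e^p\le\Delta_c^p\le\gamma^p$, and for the third
use~\eqref{eq:delta}. Hence $\infnorm{\lambda_X}\le3$. Summing each of
them over $X$ gives
\begin{equation}\label{eq:load}
  w(X)\le\frac{a}{14}\,\Lambda(X),\qquad
  \pnorm{c\res X}\le\gamma\,\Lambda(X)^{1/p},\qquad
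  \bnd X\le B\,\Lambda(X).
\end{equation}

A set that is still to be cut into $j$ pieces will be allowed a load
of
\[
  f(j):=3j+j^{1/p}+3 .
\]
Because $p>1$, the middle term shrinks by less than a factor of two
when $j$ is halved, and this pays for the new cut.

\begin{lemma}\label{lem:halve}
  Let $j\ge2$, and let $X\subseteq W_0$ have load at most $f(j)$. Then
  one split divides $X$ into two sets of load at most $f(j/2)$.
\end{lemma}

\begin{proof}
  Split $X$ with weights $\lambda_X$ and value $\Lambda(X)/2$, and let
  $U$ be the splitting set. By~\eqref{eq:load} and $f(j)\le7j$,
  \[
    \bnd_XU\le s\gamma\,(7j)^{1/p}\le 7s\gamma\,j^{1/p}
    =\frac{B}{3q}\,j^{1/p}.
  \]
  Let $Y$ be $U$ or $X\setminus U$. Then
  $\lambda_X(Y)\le\Lambda(X)/2+3/2$. The functions $\lambda_Y$ and
  $\lambda_X$ differ on $Y$ only in their third summands,
  so~\eqref{eq:cut} yields
  \[
    \Lambda(Y)=\lambda_X(Y)+\frac{\bnd_XU}{B}
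    \le\frac{f(j)}2+\frac32+\frac{j^{1/p}}{3q}
    =\frac{3j}{2}+\Bigl(\frac12+\frac1{3q}\Bigr)j^{1/p}+3 .
  \]
  This is at most $f(j/2)$, since
  $2^{-1/p}=\frac12\cdot2^{1/q}\ge\frac12+\frac{\ln2}{2q}
  \ge\frac12+\frac1{3q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
  There are at most $14k$ vertices in $W\setminus W_0$. Each of them
  becomes a piece, with boundary cost at most $\Delta_c\le B$ and
  splitting cost $0$.

  At most $15k$ vertices of $G$ lie outside $W_0$, so
  $\bnd W_0\le15k\Delta_c\le kB$. Together with
  $\pnorm c^p\le k\gamma^p$, this gives
  $\Lambda(W_0)\le14k+2k+k=17k$. Let $N$ be the power of two with
  $6k\le N<12k$. Then $\Lambda(W_0)\le f(N)$. Starting from $W_0$, we
  apply Lemma~\ref{lem:halve} to all current sets for $\log_2N$ rounds
  and discard empty sets. This leaves at most $N$ further pieces, each
  of load at most $f(1)=7$. By~\eqref{eq:load}, such a piece has
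  weight at most $a/2$, boundary cost at most $7B$, and splitting cost
  at most $7s\gamma\le B$.

  The sets of one round are disjoint. Thus one scan of $G$ finds all
  the graphs $G[X]$ and weights $\lambda_X$, and by the linearity of
  $t$ the round takes time $O(t(|G|))$.
\end{proof}

\begin{remark}
  The algorithm need not be told the value of $s$. In the definition
  of $B$ it can use the maximum of $1$ and the ratios
  $\bnd_XU/\pnorm{c\res X}$ seen so far, updated after each split.
  Raising $B$ only lowers the loads, so the same estimates apply.
\end{remark}

\section{Balancing the weights}\label{sec:balance}

We now turn the pieces into a strictly balanced coloring. The first
step balances the weights in $W$ up to the weight of one vertex.

\begin{proposition}\label{prop:sweep}
  Let $W$ and $a$ be as in Proposition~\ref{prop:pieces}, and let no
  vertex of $W$ weigh more than $m$. From the pieces one can compute,
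  in time $O(t(|G|))$, a $k$-coloring of $W$ whose classes have weight
  in $[a-m,a+m]$ and boundary cost at most $640B$.
\end{proposition}

The second step needs no further cuts, provided that the vertices
left out of $W$ are heavy.

\begin{proposition}\label{prop:greedy}
  Let $V\setminus W$ consist of exactly $k$ vertices, each of weight
  at least $m$, and let $a:=w(W)/k$. Every $k$-coloring of $W$ with
  class weights in $[a-m,a+m]$ can be extended to $V$, in time
  $O(k\log k)$, so that each class gains at most two vertices and the
  weights of any two classes differ by at most $\infnorm w$.
\end{proposition}

The theorem follows by running the three steps in order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $R$ consist of $k$ heaviest vertices, with ties broken
  arbitrarily. Put $W:=V\setminus R$ and $m:=\min_{v\in R}w(v)$. No
  vertex of $W$ weighs more than $m$, so
  Propositions~\ref{prop:pieces}, \ref{prop:sweep}
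  and~\ref{prop:greedy} apply in turn. They give a $k$-coloring
  $U_1,\dots,U_k$ of $V$ with $\bnd U_i\le640B+2\Delta_c\le641B$, in
  which any two class weights differ by at most $\infnorm w$. Every
  coloring with the latter property is strictly balanced, because
  \begin{equation}\label{eq:strict}
    \Bigl|w(U_i)-\frac{\onorm w}{k}\Bigr|
    \le\frac1k\sum_{l\ne i}\bigl|w(U_i)-w(U_l)\bigr|
    \le\Bigl(1-\frac1k\Bigr)\infnorm w .
  \end{equation}
  A heap finds $R$ in time $O(|V|\log k)$, so the total time is
  $O(t(|G|)\log k)$.
\end{proof}

It remains to prove the two propositions. For the first, we deal out
the very light pieces evenly, line up the others, and fill the classes
one after another from this line.

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
  Call a piece \emph{small} if its weight is at most $a/52$, and
  \emph{large} otherwise. Group the small pieces into sets
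  $Q_1,\dots,Q_k$, each a union of at most $26$ of them, so that
  $w(Q_i)\le a/2$. If $a=0$, all pieces are small and the $Q_i$ form
  the required coloring. So let $a>0$.

  List the large pieces as $X_1,\dots,X_h$ in any order. Put
  $y_j:=w(X_1\cup\dots\cup X_j)$, with $y_0:=0$, and represent $X_j$
  by the interval $I_j:=(y_{j-1},y_j]$. The weight missing from the
  first $i$ classes is
  \[
    \tau_i:=\sum_{l\le i}\bigl(a-w(Q_l)\bigr).
  \]
  These \emph{marks} satisfy $\tau_0=0$, $\tau_k=y_h$, and
  $a/2\le\tau_i-\tau_{i-1}\le a$.

  For $1\le i\le k$, take the index $j$ with $\tau_i\in I_j$. If
  $y_j\le\tau_i+m$, let $S_i:=X_j$. Otherwise the value
  $\tau_i-y_{j-1}+m/2$ lies in $[0,w(X_j)]$, and we obtain $S_i$ by
  splitting $X_j$ with this value and the weights $w$. In both cases
  the set $T_i:=X_1\cup\dots\cup X_{j-1}\cup S_i$ satisfies
  \begin{equation}\label{eq:prefix}
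    0\le w(T_i)-\tau_i\le m .
  \end{equation}
  The same holds for $T_0:=\emptyset$.

  If $I_j$ contains two marks, then $w(X_j)>a/2$, so $X_j$ is a single
  vertex. In this case $y_j\le y_{j-1}+m$, and $S_i=X_j$ for every
  mark $\tau_i$ in $I_j$. Hence no piece is split twice, and
  $T_0\subseteq T_1\subseteq\dots\subseteq T_k=X_1\cup\dots\cup X_h$.
  The sets
  \[
    U_i:=Q_i\cup(T_i\setminus T_{i-1})
  \]
  therefore form a $k$-coloring of $W$. By~\eqref{eq:prefix}, the
  weight of $U_i$ differs by at most $m$ from
  $w(Q_i)+\tau_i-\tau_{i-1}=a$.

  The class $U_i$ can meet a large piece $X_j$ only if $I_j$ meets
  $[\tau_{i-1},\tau_i]$. This interval has length at most $a$, while
  each $I_j$ is longer than $a/52$. So $U_i$ meets at most $54$ large
  pieces, and at most $80$ pieces in all. From each of them it
  contains either the whole piece or one side of a single split, and
  by~\eqref{eq:cut} such a set has boundary cost at most $7B+B$. Thus
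  $\bnd U_i\le640B$.

  Since the pieces are disjoint and each is split at most once, the
  construction takes time $O(t(|G|))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
  Insert the $k$ missing vertices one at a time, each into a class
  that is currently lightest. In case of a tie, prefer a class that
  has gained no vertex so far. With a heap this takes time
  $O(k\log k)$.

  Before each insertion, fewer than $k$ vertices have been placed.
  Some class has therefore gained nothing and weighs at most $a+m$. A
  class that has gained two vertices weighs at least $(a-m)+2m=a+m$,
  so it is not chosen again.

  Now let $U$ be a heaviest class at the end. If $U$ gained a vertex,
  then it was a lightest class just before its last gain, so it
  exceeds no other class by more than $\infnorm w$. If not, then
  $w(U)\le a+m\le\onorm w/k$. A heaviest class thus has at most the
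  average weight, and all classes weigh the same.
\end{proof}

\section{Conclusion}

We have proved Steurer's bound on the min-max boundary decomposition
cost, with the same running time, using $O(k)$ splitting sets in all.
The graph is bisected according to one load, each piece is cut at most
once more, and the $k$ heaviest vertices remove the remaining
imbalance.

The load can take further summands. Given $r$ more vertex measures
$\Phi$, add $\Phi(v)/(\onorm\Phi/k+\infnorm\Phi)$ to $\lambda_X(v)$
for each of them, and let the numerical constants depend on $r$. Every
final class lies in the union of $O_r(1)$ pieces and two vertices, so
it has measure $O_r(\onorm\Phi/k+\infnorm\Phi)$. This gives the
multi-balanced variant announced in the conclusion of~\cite{Steurer}.
The lower bounds and the separator theorem for grids in that paper are
independent results, which we have not revisited.

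\end{document}
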